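\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\hilb}{Hilb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hp}{\mathsf{p}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\define}[1]{\emph{\bfseries #1}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\begin{abstract}
We classify the Hilbert schemes of projective space with at most five Borel-fixed points in every characteristic. For each $k\ge2$, we prove that those with exactly $k$ such points form finitely many effectively computable families. We also determine all Hilbert schemes having a Borel-fixed point that is not strongly stable, and we decide when the counts remain valid over a finite field.
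\end{abstract}

\title{Hilbert Schemes with a Prescribed Number of Borel-fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Over an algebraically closed field, every component and every nonempty intersection of components of a Hilbert scheme of projective space contains a Borel-fixed point. The number of these points is therefore a natural measure of its complexity. Staal classified the Hilbert schemes with one Borel-fixed point \cite{Sta20}. Ramkumar classified those with two in characteristic $0$ \cite{Ram}, and Staal extended that result to all infinite fields \cite[Theorem~1.1]{Sta21}. Both authors give examples with three Borel-fixed points, and Ramkumar suggests classifying further small cases. In this paper we treat an arbitrary number of Borel-fixed points.

Let $\kk$ be an infinite field of characteristic $p\ge0$. The Hilbert polynomial of a closed subscheme $X\subsetneq\PP^n_\kk$ is uniquely of the form $\hp(t)=\sum_{j=1}^r\binom{t+b_j-j+1}{b_j}$ with $n>b_1\ge\dots\ge b_r\ge0$. Let $a_j$ be the number of parts of $b=(b_1,\dots,b_r)$ equal to $j$, and put $d=\deg\hp$ and $c=n-d$. We write repeated parts with exponents. Our first result is an explicit classification.

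\begin{theorem}\label{thm:list}
Let $c\ge2$ and let $N$ be the number of Borel-fixed points of $\hilb^\hp(\PP^n)$.
\begin{enumerate}
\item If $a_0=0$, then $N=1$.
\item If $a_0=1$, then $N=1+\#\{b_1,\dots,b_{r-2}\}+\varepsilon$. Here $\#$ counts distinct values, and $\varepsilon=1$ if $a_1>0$ and $a_1+\dots+a_j=3$ for some $j$, while $\varepsilon=0$ otherwise.
\item If $a_0\ge2$, then $N$ is given by Table~\ref{tab:main} for the partitions listed there, and $N\ge6$ for all other partitions.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{l|l|ccc}
b&\text{conditions}&c=2&c=3&c\ge4\\ \hline
(0^2)&&1&1&1\\
(0^3)&&2&2&2\\
(0^4)&&2^*&3^*&3^*\\
(0^5)&&3&4^*&5^*\\
(0^6)&&4^\dagger&-&-\\
(0^7)&&5^\dagger&-&-\\ \hline
(d,0^2)&d\ge1&2&2&2\\
(d,0^3)&d\ge1&3&4&4\\
(1,0^4)&&5^*&-&-\\ \hline
(d^a,0^2)&d\ge1,\ a\ge2,\ (d,a)\ne(1,3),(1,4)&3&4&4\\
(1^3,0^2)&&4^*&-&-\\
(1^4,0^2)&&4^*&5^*&5^*\\
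(1^2,0^3)&&5^*&-&-\\ \hline
(d^a,d',0^2)&d>d'\ge1,\ a\ge1,\ (d',a)\ne(1,2),(1,3)&4&5&5\\
(d^3,1,0^2)&d\ge3&5&-&-
\end{array}
\]
\caption{Values of $N$. A dash means $N\ge6$. Entries marked $*$ increase when $p=2$, and entries marked $\dagger$ increase when $p=3$. For entries less than $5$, the increase is exactly $1$.}\label{tab:main}
\end{table}

Part (i) and the cases $N\le2$ are the results of \cite{Sta20,Ram,Sta21}. As in those papers, the hypothesis $c\ge2$ is harmless, because $N$ does not depend on $a_{n-1}$.

To go beyond five points, we call $\alpha=(\alpha_1,\dots,\alpha_n):=(a_{n-1},\dots,a_0)$ the \define{type} of $\hilb^\hp(\PP^n)$, and we write $N_p(\alpha)$ for its number of Borel-fixed points. Suppose that $n\ge2$ and $e:=a_0\ge1$. The \define{reduction} $\overline\alpha$ is obtained by setting $\alpha_1$ to $0$, lowering each entry greater than $e+3$ to $e+3$, and shortening each run of more than $e$ consecutive zeros to length $e$. Let $Q(e)$ be the number of partitions of $e$ into distinct parts.

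\begin{theorem}\label{thm:finite}
Let $n\ge2$ and $e\ge1$. In every characteristic, $N_p(\alpha)=N_p(\overline\alpha)$. If this number is $k$, then $Q(e)\le k$ and $\overline\alpha$ has at most $(k+1)(e+1)$ entries. Hence, for each $k\ge2$ and each $p$, there is a finite, effectively computable set of types such that $N_p(\alpha)=k$ if and only if $\overline\alpha$ lies in this set.
\end{theorem}

The omitted cases $n=1$ and $e=0$ have a single Borel-fixed point. The thresholds $e+3$ and $e$ are optimal for every $e$; see Example~\ref{eg:sharp}. For $k\ge6$ and $a_0\ge2$, the theorem reduces the classification to a finite computation, which we do not carry out.

In characteristic $0$, the Borel-fixed ideals are the strongly stable ones. In positive characteristic there are others, called \define{nonstandard} \cite{Par}, and the main task in \cite{Sta21} is to rule them out on Ramkumar's list. We locate them on all Hilbert schemes.

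\begin{theorem}\label{thm:nonstandard}
Let $p>0$ and $n\ge2$. The Hilbert scheme $\hilb^\hp(\PP^n)$ has a nonstandard Borel-fixed point if and only if one of the following holds:
\begin{enumerate}
\item $a_0\ge2p$, excluding the cases with $p=n=2$ and $a_0\in\{5,6,7\}$;
\item $p=3$, $n\ge3$, and $(a_1,a_0)\in\{(4,5),(5,5)\}$;
\item $p=2$, $n\ge3$, and $(a_1,a_0)\in\{(3,2),(4,2),(2,3),(3,3),(4,3)\}$;
\item $p=2$, $n\ge4$, and $(a_2,a_1,a_0)\in\{(2,1,3),(3,1,3)\}$.
\end{enumerate}
\end{theorem}

For $p\ge5$, the criterion is simply $a_0\ge2p$. The theorem also identifies the first $k$ for which the classification depends on a given prime.

\begin{corollary}\label{cor:char}
Let $p>0$. The types with exactly $k$ Borel-fixed points are the same in characteristics $0$ and $p$ for every $k<Q(2p)$, but not for $k=Q(2p)$.
\end{corollary}

For $p=2,3,5,7$, we have $Q(2p)=2,4,10,22$. The first value accounts for the exception $\hilb^4(\PP^2)$ found in \cite{Sta21}.

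Finally, examples over $\FF_2$ in \cite{Sta21} show that the classification can fail if one only asks for invariance under triangular matrices over a finite field. We determine exactly when the count changes.

\begin{theorem}\label{thm:Fq}
Let $q$ be a power of a prime $p$. The number of $\FF_q$-points of $\hilb^\hp(\PP^n)$ fixed by the upper triangular matrices in $\operatorname{GL}_{n+1}(\FF_q)$ is at least $N_p(\alpha)$. For $q\ge3$, equality holds if and only if $a_j<q$ for all $j$. For $q=2$, it holds if and only if $a_j<2$ for all $j$ and $N_2(\alpha)=1$.
\end{theorem}

We use the recursion on the number of variables that underlies Reeves' algorithm \cite{Ree,CLMR,MN} and Bertone's version of it in positive characteristic \cite{Ber}. The main new ingredient is Proposition~\ref{prop:omega}. It shows that, in any characteristic, at most $a_0$ of the monomials removed during the entire recursion depart from the lexicographic pattern. Smooth Hilbert schemes are classified in \cite{SS}; for related work on Quot schemes and their Borel-fixed points, see \cite{SSS,RamQ}.

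\subsection*{Conventions}
We set $R_i=\kk[x_1,\dots,x_i]$, so that $S=R_{n+1}$ is the coordinate ring of $\PP^n$. Ideals are homogeneous, and Borel-fixed ideals are assumed nonzero; the unit ideal is allowed. For monomial ideals $I$ and $J$, we write $J\setminus I$ for the set of monomials in $J$ but not in $I$. For a monomial $m$, let $m_{\le i}$ be obtained by setting $x_j=1$ for all $j>i$. The sum of the entries of $\alpha$ is $|\alpha|$. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

\section{Background}

\subsection{Admissible Hilbert Polynomials}
By the theorems of Macaulay and Gotzmann \cite{Mac,Got}, taking the type is a bijection from Hilbert polynomials of closed subschemes $X\subsetneq\PP^n$ to $\NN^n$; see also \cite[\S2]{Sta21}. The empty scheme has type $0$. Write $\hp_\alpha$ for the polynomial of type $\alpha$. For $\beta\in\NN^{n-1}$, the binomial expression gives
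\begin{equation}\label{eq:hp}
\hp_{(\beta,e)}=\hp_{(\beta,0)}+e,\qquad \hp_{(\beta,e)}(t)-\hp_{(\beta,e)}(t-1)=\hp_\beta(t).
\end{equation}
The type of a nonzero ideal $I\subseteq R_n$ is the type of the Hilbert polynomial of $S/IS$. Passing to a subideal of finite colength $f$ adds $f$ to the last entry of the type.

\subsection{Lexicographic Ideals}
Write $x^u\succ x^v$ if the first nonzero entry of $u-v$ is positive. Let $L(\alpha)\subseteq R_n$ be the ideal spanned by the monomials $m\succeq x^\alpha$. Then $L(\alpha)S$ is the saturated lexicographic ideal with Hilbert polynomial $\hp_\alpha$; see \cite{RS} and \cite[\S2.3]{Sta21}. We reserve the word \define{lexicographic} for the ideals $L(\alpha)$.

A monomial $m'$ is \define{below} $m$ if it is obtained from $m$ by repeatedly deleting a variable or replacing a variable by one of larger index. This is a partial order, and $\preceq$ refines it. A monomial ideal is \define{strongly stable} if its monomials form an upper set.

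\begin{lemma}\label{lem:lex}
Let $\beta\in\NN^{n-1}$, $g=x^\beta$, and $g_i=g_{\le i}x_i$ for $1\le i\le n-1$.
\begin{enumerate}
\item Each monomial of $L(\beta)R_n$ is of the form $gx_n^k$ or is a multiple of some $g_i$, but not both.
\item A monomial of $L(\beta)R_n$ strictly below $g_i$ equals $g_{\le i}$ or $g_{\le i}x_j$ with $j>i$.
\item The minimal monomials of $L(\beta)R_n$ are $g$ and those $g_i$ with $i\le n-2$, $\beta_{i+1}>0$, and $\beta_{i+1}+\dots+\beta_{n-1}\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), consider the first exponent in which a monomial differs from $g$. In (ii), the monomial $m$ satisfies $g\preceq m\prec g_i$, so $m_{\le i}=g_{\le i}$, and $\deg m\le\deg g_i$. Thus $g_i$ is minimal exactly when $g_{\le i}x_{i+1}\prec g$, which gives (iii).
\end{proof}

We denote the number of these minimal monomials by $\mu(\beta)$.

\section{Borel-fixed Ideals}

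Pardue's criterion \cite{Par}, \cite[Theorem~15.23]{Eis} states that an ideal $I$ is Borel-fixed if and only if it is monomial and
\[
x^u\in I,\quad i<j,\quad \tbinom{u_j}{k}\ne0\text{ in }\kk\quad\Longrightarrow\quad (x_i/x_j)^kx^u\in I .
\]
We call these substitutions \define{exchanges}. The case $k=u_j$ is available in every characteristic:
\begin{equation}\label{eq:move}
mx_j^k\in I,\quad x_j\nmid m,\quad i<j\quad\Longrightarrow\quad mx_i^k\in I.
\end{equation}
It follows that the saturated Borel-fixed ideals of $S$ are the extensions of the Borel-fixed ideals of $R_n$. Hence $N_p(\alpha)$ is the size of the set $\cB_p(\alpha)$ of Borel-fixed ideals of $R_n$ of type $\alpha$. We identify $\cB_0(\alpha)$ with the set of strongly stable members of $\cB_p(\alpha)$.

For $I\in\cB_p(\alpha)$ and $0\le i\le n$, let $I^{(i)}\subseteq R_i$ be the Borel-fixed ideal obtained by setting $x_{i+1}=\dots=x_n=1$. The sets
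\[
M_i:=I^{(i-1)}R_i\setminus I^{(i)}\qquad(1\le i\le n)
\]
are disjoint, and they are finite by \eqref{eq:move}. Let $H_I(T)$ be the Hilbert series of $S/IS$. Then $D_I:=H_I-H_{L(\alpha)}$ is a polynomial, and we call $\delta(I):=D_I(1)$ the \define{defect} of $I$. A related comparison of Hilbert series is central to \cite{Sta20}.

Part (i) of the next lemma is the recursion of \cite{Ree,Ber}, and the bound on generators in (ii) is a case of Gotzmann's regularity theorem.

\begin{lemma}\label{lem:defect}
Let $I\in\cB_p(\beta,e)$, $J=I^{(n-1)}$, and $\rho=|\beta|$. Let $\lambda_0\le\dots\le\lambda_{f-1}$ be the degrees of the elements of $M_n$.
\begin{enumerate}
\item The ideal $J$ has type $\beta$, and $e=\delta(J)+f$.
\item The ideal $I$ is generated in degrees at most $\rho+e$. The polynomial $D_I$ has nonnegative coefficients and degree at most $\rho+e-2$.
\item We have $\lambda_k\le\rho+k$ and $\delta(I)\ge(f+2)\delta(J)+\sum_{k<f}(\rho+k-\lambda_k)$, with equality if $\delta(J)=0$.
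\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. In $R_0$ there is only the unit ideal, for which $D=0$. For the purposes of the proof, define $\beta$ to be the type of $J$ and $e$ to be $\delta(J)+f\ge0$; we show that $I$ has type $(\beta,e)$.

We have $(1-T)H_I=H_J+\sum_{k<f}T^{\lambda_k}$. Subtracting the same identity for $L(\beta,e)$ gives
\begin{equation}\label{eq:D}
(1-T)\bigl(H_I-H_{L(\beta,e)}\bigr)=D_J+\sum_{k<f}T^{\lambda_k}-\sum_{k<e}T^{\rho+k}.
\end{equation}
The right side vanishes at $T=1$, which proves (i).

As $J$ is generated in degrees at most $\rho$, an element of $M_n$ of degree $\rho+j$ has divisors in $M_n$ of degrees $\rho,\dots,\rho+j-1$. Hence $\lambda_k\le\rho+k$. A minimal generator of $I$ is a generator of $J$ or a variable times an element of $M_n$, so it has degree at most $\rho+f$.

By induction, we can write $D_J=\sum_{k=f}^{e-1}T^{\lambda_k}$ with $\lambda_k\le\rho-2$ for $k\ge f$. Then
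\[
D_I=\sum_{k<e}\frac{T^{\lambda_k}-T^{\rho+k}}{1-T},\qquad \delta(I)=\sum_{k<e}(\rho+k-\lambda_k).
\]
The first formula completes (ii). In the second, each term with $k\ge f$ is at least $f+2$, which gives (iii).
\end{proof}

The proofs in \cite{Ram,Sta21} use that a nonlexicographic Borel-fixed ideal of finite colength at least $4$ has defect at least $2$. We need a more precise estimate.

\begin{lemma}\label{lem:first}
In Lemma~\ref{lem:defect}, suppose that $J=L(\beta)$ and put $g=x^\beta$. List $M_n$ as $g,gx_n,\dots,gx_n^{\tau-1},m_1,\dots,m_\nu$, where $\tau\ge0$ and the $m_k$ are the elements not of the form $gx_n^j$, ordered by increasing degree. Then
\[
\delta(I)=\sum_{k=1}^{\nu}(\rho+\tau+k-1-\deg m_k),
\]
and every summand is at least $\max(1,\tau-1)$.
\end{lemma}

\begin{proof}
The formula is Lemma~\ref{lem:defect}(iii). Suppose that $g_i\in M_n$, and note that $\deg g_i\le\rho+1$. If $\deg g_i=\rho+1$, then $g_i=gx_i$, so $gx_n\notin I$ by \eqref{eq:move} and $\tau\ge2$. If $\deg g_i=\rho$, then $g=g_{\le i}x_j$ for some $j>i$, so $g\notin I$ by \eqref{eq:move} and $\tau\ge1$. In all cases, $\deg g_i\le\rho+\min(\tau,2)-1$.

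By Lemma~\ref{lem:lex}(i), $m_k$ is a multiple of some $g_i$, and all multiples of $g_i$ properly dividing $m_k$ are among $m_1,\dots,m_{k-1}$. Therefore $\deg m_k\le\rho+\min(\tau,2)+k-2$, as required.
\end{proof}

By induction, the two lemmas show that $\delta(I)=0$ if and only if $I$ is lexicographic. In particular, $N_p(\beta,0)=1$.

We attach the following data to $I\in\cB_p(\alpha)$, where $e=\alpha_n$. Put $\delta_i=\delta(I^{(i)})$. Let $\ell<n$ be the largest index for which $I^{(\ell)}$ is lexicographic, and let $g=x_1^{\alpha_1}\cdots x_\ell^{\alpha_\ell}$. Let $\tau$ and $m_1,\dots,m_\nu$ be given by Lemma~\ref{lem:first} for $I^{(\ell+1)}$. Finally, set
\[
F=|M_{\ell+2}|+\dots+|M_n|,\qquad \Omega=\{m_1,\dots,m_\nu\}\cup M_{\ell+2}\cup\dots\cup M_n.
\]

\begin{proposition}\label{prop:omega}
With this notation, the following hold.
\begin{enumerate}
\item We have $\alpha_{\ell+1}=\tau+\nu$. If $\ell\le n-2$, then $\nu\ge1$ and
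\[
e\ge2^{n-\ell-2}\delta_{\ell+1}+F,\qquad \delta_{\ell+1}\ge\nu\max(1,\tau-1)\ge\nu+\tau-2 .
\]
\item We have $|\Omega|\le e$. Moreover, $\delta_i\le e$ for $i<n$, and $1\le\alpha_i\le e+2$ for $\ell<i<n$.
\item For $i<n$, each monomial of $I^{(i)}R_{i+1}$ outside $I$ lies in $M_{i+1}\cup\dots\cup M_n$.
\item Let $1\le k\le i<n$ and let $u\in I^{(i)}$ be a monomial. Each monomial of $R_{\max(i,\ell)+1}$ that is divisible by $ux_k$ and is outside $I$ lies in $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:defect} gives $\alpha_i=\delta_{i-1}+|M_i|$ for all $i$, and $\delta_i\ge2\delta_{i-1}+|M_i|$ whenever $\delta_{i-1}>0$. Together with Lemma~\ref{lem:first}, these imply (i) and (ii).

For a monomial $m$ as in (iii), take the least $j>i$ with $m\notin I^{(j)}$. Then $m\in M_j$.

If $i>\ell$, then (iv) follows from (iii). If $i\le\ell$, then $I^{(i)}$ is lexicographic, so a monomial $m$ as in (iv) satisfies $m_{\le i}\succ u\succeq g_{\le i}$. Thus $m$ lies in $I^{(\ell)}R_{\ell+1}$ and is not of the form $gx_{\ell+1}^j$. Now apply (iii) with the index $\ell$.
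\end{proof}

The next lemma transfers ideals between different types.

\begin{lemma}\label{lem:graft}
Let $1\le i\le n$ and $h=x_1^{\alpha_1}\cdots x_i^{\alpha_i}$. Let $L^+\subset R_n$ be spanned by the monomials $m$ with $m_{\le i-1}\succ h_{\le i-1}$. The map $K\mapsto L^+\oplus hK$ is a bijection from the Borel-fixed ideals of $\kk[x_i,\dots,x_n]$ to the Borel-fixed ideals $I$ with $L^+\subsetneq I\subseteq L(\alpha_1,\dots,\alpha_i)R_n$. The image of $K$ is strongly stable if and only if $K$ is. The map sends type $(\gamma_i,\dots,\gamma_n)$ to type $(\alpha_1,\dots,\alpha_{i-1},\alpha_i+\gamma_i,\gamma_{i+1},\dots,\gamma_n)$.
\end{lemma}

\begin{proof}
We have $L(\alpha_1,\dots,\alpha_i)R_n=L^+\oplus h\,\kk[x_i,\dots,x_n]$, and $L^+$ is strongly stable. Let $m$ be a monomial in $x_i,\dots,x_n$. Multiplying $hm$ by a variable $x_k$ with $k<i$, or exchanging a later variable for $x_k$, gives an element of $L^+$. All other exchanges remove a variable $x_j$ with $j>i$, and this variable has the same exponent in $hm$ and in $m$. This proves the first two claims. The Hilbert polynomial of the image depends only on that of $K$, so the last claim can be checked on lexicographic $K$, where it is clear.
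\end{proof}

In particular, $\cB_p(0,\alpha_{i+1},\dots,\alpha_n)$ embeds in $\cB_p(\alpha)$, and nonstandard ideals map to nonstandard ideals. For $i=1$ this embedding is a bijection, because $I^{(1)}=\ideal{x_1^{\alpha_1}}$ for all $I\in\cB_p(\alpha)$. This recovers the reduction to $c\ge2$ from \cite{Ram}.

For a strongly stable $J\subseteq R_{n-1}$, let $E_f(J)$ be the number of lower sets of size $f$ in the poset of monomials of $JR_n$; it is $0$ for $f<0$. Lemma~\ref{lem:defect}(i) gives
\begin{equation}\label{eq:count}
N_0(\beta,e)=\sum_{J\in\cB_0(\beta)}E_{e-\delta(J)}(J).
\end{equation}

\begin{lemma}\label{lem:lower}
For $n\ge2$, the number $N_0(\beta,e)$ is nondecreasing in $e$. It is at least $Q(e)$ and at least $\binom{\mu(\beta)+e-1}{e}$.
\end{lemma}

\begin{proof}
Deleting the $\prec$-least monomial $m$ of an ideal maps $\cB_0(\beta,e)$ to $\cB_0(\beta,e+1)$. This map is injective, since the least monomial of the image is $mx_n$.

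A monomial ideal of colength $e$ in $R_2$ has the form $\ideal{x_1^ix_2^{\lambda_i}: i\ge0}$ for a partition $\lambda_0\ge\lambda_1\ge\cdots$ of $e$. It is strongly stable exactly when the positive parts are distinct. So $N_0(0,e)=Q(e)$, and Lemma~\ref{lem:graft} gives the first bound. For the second, choose a chain $m,mx_n,\dots,mx_n^{e_m-1}$ for each minimal monomial $m$ of $L(\beta)R_n$, with $e_m\ge0$ and $\sum e_m=e$. The union of these chains is a lower set.
\end{proof}

\section{Classifying Hilbert Schemes with Nonstandard Borel-fixed Points}

\begin{proof}[Proof of Theorem~\ref{thm:nonstandard}]
We first prove necessity. Let $I\in\cB_p(\alpha)$ be nonstandard, and use the notation of Proposition~\ref{prop:omega}. There are an index $j\ge2$ and a monomial $v$ with $vx_j\in I$ and $vx_{j-1}\notin I$. Write $x=x_{j-1}$, $y=x_j$, $z=x_{j+1}$, and $u=v_{\le j-1}\in I^{(j-1)}$. By Pardue's criterion, $p$ divides the exponent of $y$ in $vy$. Hence $uxy^{p-1}\notin I$. By Proposition~\ref{prop:omega}(iii), the $2p$ monomials
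\begin{equation}\label{eq:box}
uy^k,\quad uxy^k\qquad(0\le k<p)
\end{equation}
lie in $M_j\cup\dots\cup M_n$.

Suppose that $e<2p$. Since $|M_n|\le e$ and $F\le e$, we have $j<n$ and $j\le\ell+1$. From \eqref{eq:move} we obtain
\begin{equation}\label{eq:triangle}
uy^{p-1}z\notin I,\qquad uxm\notin I\ \text{ for each monomial $m\in\kk[x_j,\dots,x_n]$ of degree less than $p$}.
\end{equation}
We show that one of (ii)--(iv) holds. The conditions on $n$ will follow from $2\le j<n$ and the value found for $j$.

\step{Case 1: $j\le\ell$.}
By Proposition~\ref{prop:omega}(iv), the monomials $uxm$ in \eqref{eq:triangle} with $m\in\kk[x_j,\dots,x_{\ell+1}]$ lie in $\Omega$. There are $\binom{p+1}{2}$ of them if $j=\ell$, and at least $\binom{p+2}{3}\ge2p$ otherwise. As $|\Omega|\le e<2p$, we get
\[
p=2,\qquad j=\ell,\qquad e=3,\qquad \Omega=\{ux,uxy,uxz\}.
\]
Proposition~\ref{prop:omega}(iv) now forces $uxy^2\in I$. So $y$ has exponent $1$ in $v$, and $uy^2\in I^{(\ell)}$. It also forces $u\notin I^{(\ell)}$, since otherwise $uy\in\Omega$. Thus $g=uy^{\alpha_\ell}$ with $\alpha_\ell\in\{1,2\}$.

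If $\ell=n-1$, then $\nu=e$ and $\tau=0$, so $g\in I$. As $uy\notin I$, we have $(a_1,a_0)=(2,3)$.

If $\ell\le n-2$, then $e=\nu+F$ and Proposition~\ref{prop:omega}(i) give $\ell=n-2$ and $\delta_{n-1}=\nu$. Every summand in Lemma~\ref{lem:first} is then $1$. So the $m_k$ have distinct degrees, and $\nu\le2$. Moreover, $m_1=ux$ has degree $\deg g+1-\alpha_\ell$, so $\tau=2-\alpha_\ell$. Hence $a_1=\nu+2-a_2$. Either $a_1\in\{2,3\}$ or $(a_2,a_1)=(2,1)$, so (iii) or (iv) holds.

\step{Case 2: $j=\ell+1$.}
Here $\ell\le n-2$. We have $u=g$, since otherwise all monomials in \eqref{eq:box} lie in $\Omega$. Let $s\le\nu$ be the number of $k<p$ with $gxy^k\in M_j$. For $k\ge s$ and $k+k'<p$, the monomial $gxy^kz^{k'}$ lies in $I^{(j)}R_{j+1}$ but not in $I$. Hence $F\ge\binom{p-s+1}{2}$.

Suppose that $\tau<p$. Then $gy^{p-1}\in I^{(j)}$, so $gxy^{p-2}\in I^{(j)}$ and $s\le p-2$. The monomials $gy^\tau,\dots,gy^{p-1},gy^{p-1}z$ also contribute to $F$. Since $\binom{p-s+1}{2}\ge p-s+1$, we reach the contradiction
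\[
e\ge\delta_j+F\ge(s+\tau-2)+(p-s+1)+(p-\tau+1)=2p.
\]
Therefore $\tau\ge p$, and
\begin{equation}\label{eq:key}
2p>e\ge2^{n-\ell-2}\,\nu(\tau-1)+\tbinom{p-s+1}{2},\qquad \nu\ge\max(1,s).
\end{equation}

Let $p$ be odd. The right side of \eqref{eq:key} is at least $p-1+\binom p2$ if $\nu=1$, at least $2p-2+\binom{p-1}{2}$ if $\nu=2$, and at least $3p-3\ge2p$ if $\nu\ge3$. The first two bounds exceed $2p$ for $p\ge5$ and equal $5$ for $p=3$. So $p=\tau=3$, $\ell=n-2$, $e=5$, and $a_1=\tau+\nu\in\{4,5\}$. This is (ii).

Let $p=2$. If $\ell\le n-3$, then \eqref{eq:key} and Proposition~\ref{prop:omega}(i) force $\ell=n-3$, $\tau=2$, $e=3$, and $\nu=\delta_{n-2}=F=1$. Thus $a_2=3$ and $a_1=1+|M_{n-1}|\in\{1,2\}$, so (iv) or (iii) holds.

If $\ell=n-2$, then $a_1=\tau+\nu$ and $\nu\le3$. For $\nu=1$, we get $2\le\tau\le e\le3$. For $\nu=2$, we get $\tau=2$ and $e\in\{2,3\}$. All of these fall under (iii). For $\nu=3$, we get $\tau=s=2$ and $\delta_j=3$, so $\deg m_k=\deg g+k$ by Lemma~\ref{lem:first}. Then $m_2=gxy$ is the only element of $M_j$ of degree $\deg g+2$, and $m_3=gxyx_i$ for some $i$. But $gxx_i$ and $gyx_i$ are then distinct elements of $M_j$ of degree $\deg g+2$, which is impossible.

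\step{The excluded cases in \textup{(i)}.}
Let $p=n=2$ and $e\le7$. We may assume that $\alpha_1=0$ and describe $I$ by a partition $\lambda$ of $e$, as in Lemma~\ref{lem:lower}. Some positive part is repeated, say $\lambda_i=\lambda_{i+1}$. By Pardue's criterion it is even, so it equals $2$, and then $\lambda_{i+2}=0$ by \eqref{eq:move}. This leaves $(2,2)$ and $(3,2,2)$. The latter is not Borel-fixed, because $x_2^3\in I$ implies $x_1^2x_2\in I$. Hence $e=4$.

\step{Sufficiency.}
By Lemma~\ref{lem:graft}, it suffices to find a nonstandard ideal of type $(0,\alpha_{i+1},\dots,\alpha_n)$ for some $i\ge1$. Write $x,y,z,w$ for $x_1,\dots,x_4$. Each ideal below satisfies Pardue's criterion, as one checks on its generators. The fourth column gives $\delta_{n-1}+|M_n|$, which is the last entry of the type. The final column gives a missing monomial that lies above a generator.
{\small
\[
\begin{array}{c|l|l|c|c}
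p&\text{type}&\text{ideal}&e&\text{missing}\\ \hline
\text{odd}&(0,e),\ 2p\le e\le3p&\ideal{x^3,x^2y^{e-2p},y^p}&0+e&xy^{p-1}\\
\text{any}&(0,e),\ e>\max(3p,7)&\ideal{x^3,xy^p,y^{e-2p}}&0+e&x^2y^{p-1}\\
3&(0,4,5)&\ideal{x^2,y^3,xy^2z,xyz^2}&2+3&xy^2\\
3&(0,5,5)&\ideal{x^2,y^3,xy^2z}&4+1&xy^2\\
2&(0,4)&\ideal{x^2,y^2}&0+4&xy\\
2&(0,2,e),\ e\ge3&\ideal{x^2,y^2,xyz,xz^{e-1}}&0+e&xy\\
2&(0,3,e),\ e\ge2&\ideal{x^2,y^2,xyz^{e-1}}&1+(e-1)&xy\\
2&(0,4,2)&\ideal{x^2,y^2}&2+0&xy\\
2&(0,4,3)&\ideal{x^2,xy^2,y^3,y^2z}&2+1&xyz\\
2&(0,2,1,3)&\ideal{x^2,y^2,xyz,xyw,xz^2,xzw}&1+2&xy\\
2&(0,3,1,3)&\ideal{x^2,y^2,xyz,xyw}&2+1&xy\\
2&(0,0,7)&K=\ideal{x^2,y^2,z^2,xyz}&0+7&yz\\
2&(0,1,7)&\ideal{x^2,xy^2,xyz,xz^2,y^3,yz^2}&0+7&y^2z\\
2&(0,a,7),\ a\ge4&xK+\ideal{y^a}&0+7&xyz
\end{array}
\]}%
In the last three rows, adjoining first $xy$ and then also $xz$ (to $K$, in the last row) gives nonstandard ideals with $e=6$ and $e=5$. This covers all cases.
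\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Suppose that $N_p(\alpha)>N_0(\alpha)$. We claim that $N_0(\alpha)\ge Q(2p)$. If $e\ge2p$, this follows from Lemma~\ref{lem:lower}. In cases (ii)--(iv) of Theorem~\ref{thm:nonstandard}, we have $\mu\ge2$ by Lemma~\ref{lem:lex}, so $N_0(\alpha)\ge e+1>Q(2p)$. Thus $N_p(\alpha)=N_0(\alpha)$ whenever either number is less than $Q(2p)$. On the other hand, $N_p(0,2p)>N_0(0,2p)=Q(2p)$.
\end{proof}

\section{Classifying Hilbert Schemes by Their Number of Borel-fixed Points}

We first show that large entries and long runs of zeros do not affect the count. Throughout, $\alpha=(\beta,e)$ with $e\ge1$.

\begin{lemma}\label{lem:large}
Suppose that $\alpha_i\ge e+3$, where $2\le i<n$. With $L^+$ as in Lemma~\ref{lem:graft}, let $C_f$ be the number of Borel-fixed subideals of colength $f$ in $L^+$. Then
\[
N_p(\alpha)=\sum_{f=0}^eC_f\,N_p(0,\alpha_{i+1},\dots,\alpha_{n-1},e-f).
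\]
In particular, $N_p(\alpha)$ is the same for all $\alpha_i\ge e+3$.
\end{lemma}

\begin{proof}
Put $\sigma=\alpha_1+\dots+\alpha_{i-1}$. The ideal $L^+$ is generated by monomials of $R_{i-1}$ of degree at most $\sigma+1$. Let $I\in\cB_p(\alpha)$. By Proposition~\ref{prop:omega}(ii), we have $\ell\ge i$, so $I^{(i)}=L(\alpha_1,\dots,\alpha_i)$. If a generator of $L^+$ belonged to $M_k$ with $i<k<n$, then Lemma~\ref{lem:defect}(iii) would give $\delta_k\ge\alpha_i-1>e$, which is impossible. Hence $L^+\subseteq I^{(n-1)}R_n$, and $I':=I\cap L^+$ has colength $f\le|M_n|\le e$ in $L^+$. Applying Lemma~\ref{lem:graft} to $I+L^+$, we find that $I=I'\oplus hK$ for a unique $K\in\cB_p(0,\alpha_{i+1},\dots,\alpha_{n-1},e-f)$.

Conversely, take any such $f$, $I'$, and $K$. The monomials in $L^+\setminus I'$ have degree at most $\sigma+f<\deg h$. So $I'\oplus hK$ is the sum of the Borel-fixed ideals $I'$ and $(L^+\oplus hK)_{\ge\deg h}$. It has colength $f$ in $L^+\oplus hK$, and hence has type $\alpha$.
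\end{proof}

\begin{lemma}\label{lem:zeros}
Suppose that $\alpha_{i+1}=\dots=\alpha_{i+e}=0$, where $i\ge0$. If $\widetilde\alpha$ is obtained by inserting another zero after the first $i$ entries, then $N_p(\widetilde\alpha)=N_p(\alpha)$.
\end{lemma}

\begin{proof}
Put $L=L(\alpha_1,\dots,\alpha_i)$. We claim that every $I\in\cB_p(\alpha)$ satisfies
\begin{equation}\label{eq:sandwich}
\ideal{x_1,\dots,x_i}LR_n\subseteq I\subseteq LR_n.
\end{equation}
By Proposition~\ref{prop:omega}(ii), we have $\ell\ge i+e$. So $I^{(i+e)}=LR_{i+e}$, which gives the second inclusion. Suppose that $ux_k\notin I$ for a monomial $u\in L$ and some $k\le i$. By \eqref{eq:move}, the $e+1$ monomials $ux_k,ux_{i+1},\dots,ux_{i+e}$ are outside $I$. By Proposition~\ref{prop:omega}(iv), applied with the index $i+e$, they lie in $\Omega$. This contradicts $|\Omega|\le e$ and proves the claim.

Let $\widetilde R=R_n[y]$, with $y$ ordered immediately before $x_{i+1}$. For a monomial ideal $I$ satisfying \eqref{eq:sandwich}, put $\widetilde I=I\oplus yL\widetilde R$. This operation sends $L(\alpha)$ to $L(\widetilde\alpha)$, and $L\widetilde R/\widetilde I\cong LR_n/I$ as graded vector spaces. So $I$ has type $\alpha$ if and only if $\widetilde I$ has type $\widetilde\alpha$.

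The ideal $\widetilde I$ contains the strongly stable ideal $\ideal{x_1,\dots,x_i,y}L\widetilde R$, which accounts for all exchanges on its monomials divisible by $y$. An exchange that introduces $y$ into a monomial of $I$ lands in $yL\widetilde R$. Hence $\widetilde I$ is Borel-fixed if and only if $I$ is. Finally, \eqref{eq:sandwich} for $\widetilde\alpha$ and the index $i+1$ shows that every member of $\cB_p(\widetilde\alpha)$ has the form $\widetilde I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Lemmas~\ref{lem:graft}, \ref{lem:large}, and \ref{lem:zeros} give $N_p(\alpha)=N_p(\overline\alpha)$. Write $\overline\alpha=(\beta,e)$ and let $\beta$ have $s$ nonzero entries. Then $\mu(\beta)\ge s$ by Lemma~\ref{lem:lex}. So $s\le k$ and $Q(e)\le k$ by Lemma~\ref{lem:lower}. Each of the $s+1$ nonzero entries of $\overline\alpha$ is immediately preceded by at most $e$ zeros, which bounds its length. As $Q(e)\ge e/2$, only an explicit finite set of reductions can occur. For each of them, $N_p$ is computed by Lemma~\ref{lem:defect} or by the algorithm of \cite{Ber}.
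\end{proof}

\begin{example}\label{eg:sharp}
Neither threshold can be lowered. The converse construction in Lemma~\ref{lem:large} still works for type $(0,e+2,e)$, but it misses the ideal $\ideal{x_1^2,x_1x_2,x_2^{e+1}}$. Thus $N_p(0,e+2,e)>N_p(0,e+3,e)$. For $a\ge2$, Lemma~\ref{lem:graft} identifies $\cB_p(0^{e-1},a,e)$ with the members of $\cB_p(0^e,a,e)$ that contain $x_1$. Deleting the monomials $x_1,\dots,x_e$ from $\ideal{x_1,\dots,x_e,x_{e+1}^a}$ gives a further member.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Part (i) was noted after Lemma~\ref{lem:first}. Write $\alpha=(\beta,e)$, where $\beta_1=0$, and put $L=L(\beta)$.

\step{Part \textup{(ii)}.}
By Theorem~\ref{thm:nonstandard} and \eqref{eq:count}, $N$ is $\mu(\beta)$ plus the number of $J\in\cB_0(\beta)$ with $\delta(J)=1$. Lemma~\ref{lem:lex}(iii) gives $\mu(\beta)=1+\#\{b_1,\dots,b_{r-2}\}$.

Suppose that $\delta(J)=1$. Write $\beta=(\gamma,\beta_{n-1})$ and $g=x^\gamma$. By Lemmas~\ref{lem:defect} and~\ref{lem:first}, we have $J^{(n-2)}=L(\gamma)$ and
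\begin{equation}\label{eq:one}
L(\gamma)R_{n-1}\setminus J=\{g,gx_{n-1},\dots,gx_{n-1}^{\tau-1}\}\cup\{g_i\}
\end{equation}
for some $i\le n-2$, where $\tau=\beta_{n-1}-1\ge0$. Moreover,
\[
\delta(J)=|\gamma|+\tau-\deg g_i=\beta_{i+1}+\dots+\beta_{n-1}-2.
\]
We also have $\beta_{i+1}>0$, since otherwise $g_{i+1}$ is below $g_i$. Thus $\varepsilon=1$, and $i$ and $J$ are determined by $\beta$.

Conversely, if $\varepsilon=1$, choose $i$ with $\beta_{i+1}>0$ and $\beta_{i+1}+\dots+\beta_{n-1}=3$. By Lemma~\ref{lem:lex}(ii), a monomial of $L(\gamma)R_{n-1}$ strictly below $g_i$ is $g$ or $gx_{n-1}$, and it has degree at most $\deg g_i=|\gamma|+\tau-1$. So the right side of \eqref{eq:one} is a lower set, and $J$ exists.

\step{Part \textup{(iii)} in characteristic $0$.}
If $\mu(\beta)\ge3$, then $N_0\ge6$ by Lemma~\ref{lem:lower}. Otherwise, the positive parts of $b$ form the empty partition, $(d)$, $(d^a)$ with $a\ge2$, or $(d^a,d')$ with $d>d'$. We apply \eqref{eq:count} in each case.

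\step{\textup{(a)} $b=(0^e)$.}
We count lower sets of monomials of $R_n$. There are $Q(e)$ that involve only $x_{n-1}$ and $x_n$, and $Q(e)=1,2,2,3,4,5,6$ for $e=2,\dots,8$. All others contain $A=\{1,x_{n-2},x_{n-1},x_n\}$. For $e=4$ there is only $A$. For $e=5$ we adjoin $x_n^2$ or, if $n\ge4$, $x_{n-3}$. For $e=6$ we can adjoin $x_n^2$ together with either $x_n^3$ or $x_{n-1}x_n$, so $N_0\ge6$ if $n\ge3$. Monotonicity in $e$ handles the rest.

\step{\textup{(b)} $b=(d,0^e)$.}
By (i) and (ii), $\cB_0(\beta)$ consists of $L=\ideal{x_1,\dots,x_c}$. Sort the lower sets by the number of variables they contain. Those with one variable are $x_c$ times a lower set in $\kk[x_c,\dots,x_n]$, and are counted by (a). Any lower set with a nonlinear element contains $x_cx_n$. If it has exactly two nonlinear elements, the other is $x_{c-1}x_n$, $x_cx_{n-1}$, or $x_cx_n^2$. For $e=2,3,4$, the totals are therefore
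\[
1+1,\qquad 2+1+[c\ge3],\qquad (2+[d\ge2])+3+[c\ge3]+[c\ge4].
\]
For $e=5$ there are at least three lower sets with one variable and three with two.

\step{\textup{(c)} $b=(d^a,0^2)$ with $a\ge2$.}
Here $L=\ideal{x_1,\dots,x_{c-1},x_c^a}$. The lower sets of size $2$ are the three unions of chains from Lemma~\ref{lem:lower} and, if $c\ge3$, the set $\{x_{c-2},x_{c-1}\}$. Thus $E_2(L)=3+[c\ge3]$.

A nonlexicographic $J$ exists only if $d=1$. It then has colength $a$ in $R_c$ and satisfies $\delta(J)\ge a-2$. By (a) and Lemma~\ref{lem:defect}(iii), those with $\delta(J)\le2$ have complement $\{1,x_{c-1},x_c\}$ and defect $1$, or complement $\{1,x_{c-1},x_c,x_c^2\}$ and defect $2$. They contribute $1+[c\ge3]$ when $a=3$, and $1$ when $a=4$.

\step{\textup{(d)} $b=(d^a,d',0^2)$.}
With $c'=n-d'$, we have $L=\ideal{x_1,\dots,x_{c-1}}+x_c^a\ideal{x_c,\dots,x_{c'}}$. Besides the lower sets described in (c), there is $\{x_c^ax_{c'-1},x_c^ax_{c'}\}$. Thus $E_2(L)=4+[c\ge3]$.

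A nonlexicographic $J$ exists only if $d'=1$, and the proof of (ii) lists the possibilities. For $a\ge2$, one is obtained by deleting $x_{c-1}$ from $\ideal{x_1,\dots,x_{c-1},x_c^a}\subset R_{n-1}$, and it has defect $a-1$. If $a=2$, it contributes at least $2$, as $x_{c-1}x_{n-1}$ and $x_c^2$ are minimal. It contributes $1$ if $a=3$, and $0$ if $a\ge4$. The only other possibility is $\ideal{x_1,\dots,x_{c-2}}+\ideal{x_{c-1},x_c}^2$ for $(d,a)=(2,3)$. By \eqref{eq:D}, it has $D_J=T+T^2$, so it contributes $1$.

\step{\textup{(e)} The ideals $L$ of \textup{(c)} and \textup{(d)}, with $e\ge3$.}
There are $e+1$ unions of chains, as well as the lower set $x^\beta\{1,x_{n-1},x_n,\dots,x_n^{e-2}\}$. So $N_0\ge6$ for $e\ge4$. For $e=3$, a sixth lower set is $\{x_{c-1},x_c^ax_{c'-1},x_c^ax_{c'}\}$ in (d). In (c), we take $\{x_{c-2},x_{c-1},x_c^a\}$ if $c\ge3$, and $\{x_1,x_1x_{n-1},x_1x_n\}$ if $c=2$ and $(d,a)\ne(1,2)$. The remaining type is $(0,2,3)$. Here $\cB_0(\beta)=\{\ideal{x_1,x_2^2}\}$, and only the five listed lower sets occur.

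\step{Part \textup{(iii)} in positive characteristic.}
We have $N_p\ge N_0$, and Theorem~\ref{thm:nonstandard} shows that the numerical entries that increase are exactly the marked ones. It remains to show that the nonstandard ideal is unique for each marked entry less than $5$. We use the proof of that theorem.

If $p=e=2$, then Case~2 gives $\ell=n-2$, $\tau=2$, $\nu=a_1-2$, and $\Omega=\{gx,gxy\}$. These data determine $I$. If $b=(0^{2p})$, then \eqref{eq:box} lists all monomials outside $I$. So $u=1$, and $j=n$ by \eqref{eq:move}. Finally, let $p=2$ and $\alpha=(0,0,5)$. Since type $(0,5)$ has no nonstandard ideal, we have $x_1\notin I$. The monomials outside $I$ are then $1,x_1,x_2,x_3,x_{j-1}x_j$. As $x_1x_3\in I$ implies $x_1x_2\in I$, we get $j=3$.
\end{proof}

\section{Borel-fixed Points over Finite Fields}

Let $G$ be the group of upper triangular matrices in $\operatorname{GL}_{n+1}(\FF_q)$. The substitutions $x_j\mapsto x_j+x_i$ show that a monomial ideal is $G$-fixed if and only if it satisfies Pardue's criterion. This gives the inequality in Theorem~\ref{thm:Fq}. Equality holds exactly when every saturated $G$-fixed ideal with Hilbert polynomial $\hp_\alpha$ is monomial.

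\begin{proof}[Proof of Theorem~\ref{thm:Fq}]
\emph{Necessity.} Suppose that $\alpha_i\ge q$. Put $\theta_i=x_i^{\alpha_i-q}(x_{i+1}^q-x_i^{q-1}x_{i+1})$, and $\theta_j=x_j^{\alpha_j}$ for $j\ne i$. Following the residual construction in \cite{RS,SS}, define ideals $A_j\subseteq\FF_q[x_j,\dots,x_{n+1}]$ by $A_n=\ideal{\theta_n}$ and $A_j=\theta_j\ideal{x_j,A_{j+1}}$. The triangular group of this ring multiplies $\theta_j$ by scalars. By descending induction, $A_1$ is saturated and $G$-fixed. Its Hilbert function depends only on the degrees of the $\theta_j$, so it equals that of $L(\alpha)S$. The ideal $A_i$ contains no monomial, and $A_{j+1}=(A_j:\theta_j)\cap\FF_q[x_{j+1},\dots,x_{n+1}]$. Hence $A_1$ is not monomial.

Now suppose that $q=2$, all $\alpha_i\le1$, and $N_2(\alpha)>1$. By Theorem~\ref{thm:list} and Lemma~\ref{lem:graft}, we have $\alpha=(\beta,1)$ with $\mu(\beta)\ge2$. Let $I^-$ be obtained from $L(\beta)R_n$ by deleting $g=x^\beta$ and another minimal monomial $g_k$. Then $L(\beta)S/I^-S$ is killed by $x_1,\dots,x_n$, is free over $\FF_2[x_{n+1}]$ on $g$ and $g_k$, and has trivial $G$-action. So $I^-S+\ideal{g+g_kx_{n+1}^{\deg g-\deg g_k}}$ is saturated, $G$-fixed, and not monomial, and it has Hilbert polynomial $\hp_\alpha$.

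\step{Sufficiency.}
Assume the stated conditions and extend scalars to $\kk=\overline{\FF}_q$. Let $I\subseteq S$ be saturated and $G$-fixed with Hilbert polynomial $\hp_\alpha$. Let $I_i$ be the intersection of its primary components of height at most $i$. These ideals are $G$-fixed, with $I_0=S$ and $I_n=I$. We show by induction that $I_i$ is extended from a Borel-fixed ideal of $R_i$.

Suppose that $I_{i-1}=JS$ with $J\subseteq R_{i-1}$ Borel-fixed of type $\beta$. All associated primes of $I_{i-1}/I_i$ have height $i$. Let $f$ be the multiplicity of this module, with $f=0$ if it vanishes. The Hilbert polynomial of $I_i/I$ has degree less than $n-i$. Taking $n-i$ differences and using \eqref{eq:hp} and Lemma~\ref{lem:defect}(i), we find
\[
(\alpha_1,\dots,\alpha_i)=(\beta,\delta(J)+f).
\]
In particular, $f<q$. If $f=0$, then $I_i=JS$, so assume that $f>0$.

The support $Z$ of $I_{i-1}/I_i$ is $G$-stable and has degree less than $q$. So it is cut out as a set by forms of degree less than $q$. Move a point of $Z$ by $x_j\mapsto x_j+\xi x_k$, where $k<j$. The value of such a form at the moved point is a polynomial in $\xi$ of degree less than $q$ that vanishes on $\FF_q$, and hence vanishes identically. Thus $Z$ is stable under all unipotent upper triangular matrices over $\kk$, and $Z=V(x_1,\dots,x_i)$.

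Let $\LL=\kk(x_{i+1},\dots,x_{n+1})$. Let $W\subset W_0$ be the extensions of $I_i\subset I_{i-1}$ to $\LL[x_1,\dots,x_i]$. Then $W_0/W$ has length $f$ and is supported at the origin, and $I_i=I_{i-1}\cap W$. It suffices to show that $W$ is monomial.

The triangular subgroup $G_i\subseteq\operatorname{GL}_i(\FF_q)$ has a common eigenvector in every nonzero finite-dimensional representation over $\LL$, since its unipotent subgroup is a normal $p$-group and its diagonal subgroup is diagonalizable. Applying this to socles gives a chain $W_0\supset W_1\supset\dots\supset W_f=W$ of $G_i$-fixed, possibly inhomogeneous, ideals with one-dimensional quotients. Write $W_{k+1}=\ker\phi$ for a linear form $\phi$ on $W_k$. This form kills $\ideal{x_1,\dots,x_i}W_k$, is invariant under unipotent elements of $G_i$, and is an eigenvector for diagonal ones.

Let $q\ge3$, and assume inductively that $W_k$ is monomial. It is then Borel-fixed, and the last entry of its type is $\delta(J)+k\le q-2$. If $W_{k+1}$ is not monomial, then $\phi$ is nonzero on two minimal generators $m\succ m'$ of $W_k$. Their exponents are congruent modulo $q-1$. Let $j$ be the first index at which they differ. Then $j<i$, as $m'\nmid m$. With $u=m'_{\le j}\in W_k^{(j)}$, the monomial $ux_j^{q-1}$ divides $m$.

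If $ux_j^{q-2}x_{j+1}\in W_k$, then invariance under $x_{j+1}\mapsto x_{j+1}+x_j$ gives $ux_j^{q-1}\in W_{k+1}$, contradicting $\phi(m)\ne0$. So the $q-1$ monomials
\[
ux_j,\ \dots,\ ux_j^{q-2},\ ux_j^{q-2}x_{j+1}
\]
are outside $W_k$. By Proposition~\ref{prop:omega}(iv), they lie in the set $\Omega$ of $W_k$, which has at most $q-2$ elements. This contradiction shows that $W_{k+1}$ is monomial.

Let $q=2$. Here we include in the induction the statement that $J=L(\beta)$, so that $f=\alpha_i=1$. The reverse lexicographic generic initial ideal of $I$ is saturated and Borel-fixed \cite[\S\S15.7, 15.9]{Eis}. As $N_2(\alpha)=1$, the ideal $I$ has the Hilbert function of $L(\alpha)S$. It therefore agrees with $JS$ in degrees less than $|\beta|$. So, with $g=x^\beta$, the form $\phi$ kills each $g_j$ of degree less than $|\beta|$. For any other $g_j$, one of $g$ and $gx_i$ has the form $g_{\le j}x_{j'}$ with $j'>j$, and invariance under $x_{j'}\mapsto x_{j'}+x_j$ gives $\phi(g_j)=0$. Hence $W$ is the extension of $L(\beta,1)$, which completes the induction.
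\end{proof}

\end{document}
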